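\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Sharp deviations and metastability]{Sharp deviation bounds and metastability for interacting neurons with short term synaptic facilitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the network of $N$ neurons with calcium driven facilitation of Galves, L\"ocherbach, Pouzat and Presutti. We prove a deviation inequality for the distance to the large population limit which is optimal at every accuracy and holds on every time horizon. We also find, with exact constants on the logarithmic scale, the time at which a given accuracy is first lost. For a fixed accuracy $\eps$ it is $\exp\{(1+o(1))\sqrt{\eps N/(2\alpha)}\log N\}$, where $\alpha$ is the interaction strength. Bursts of a single neuron explain this scale, and they show that the deviation rate originally stated for the model has to be corrected.

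The memory of a stimulus lasts much longer. The last spiking time has mean $e^{(V+o(1))N}$, where $V>0$ solves an entropy minimisation problem for one neuron. Divided by its mean, it converges to the exponential law.
\end{abstract}
\maketitle

\section{Introduction}
Short term synaptic facilitation is a classical candidate mechanism for working memory, see Mongillo et al.\ (2008) \cite{MBT}. Galves et al.\ (2020) \cite{GLPP} proposed a microscopic stochastic model in which the effect of a spike is proportional to the residual calcium of the neuron emitting it. Their main result, \cite[Theorem 2.5]{GLPP}, compares the network with a planar differential equation on a bounded time interval, at accuracy $N^{-1/5}$. It deduces that a stimulated network is close to an active equilibrium at one fixed time. In this paper we determine how accurate the comparison is, how long it remains valid, and how long the stimulus is remembered.

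Metastability in the sense of Cassandro et al.\ (1984) \cite{CGOV} has since been studied in neighbouring models. L\"ocherbach and Monmarch\'e (2022) \cite{LM} consider neurons with reset and without plasticity. For strong interaction they bound the last spiking time exponentially from below, and for piecewise linear rates they show that certain exit times are asymptotically exponential. Monmarch\'e (2025) \cite{Mo} has results of this type for mean-field diffusions. Andr\'e and Pouzat (2024) \cite{AP} study a finite state simplification of the present model and observe the exponential law numerically. Cormier et al.\ (2026) \cite{CLS} analyse the stability of a limit equation with synaptic depression. For the model of \cite{GLPP} itself we know of no rigorous large population result beyond bounded times.

The model has an unusual feature. If one neuron fires $k$ spikes in quick succession, the potential rises by about $\alpha k^2/(2N)$, and this has probability about $e^{-k\log k}$. Macroscopic upward deviations therefore occur at speed $\sqrt N\log N$, whereas downward ones occur at speed $N$. One consequence is that the first item of \cite[Theorem 2.5]{GLPP} does not hold as stated. Theorem \ref{th:dev} gives the correct, optimal inequality. Theorem \ref{th:exit} gives the time at which the approximation first fails, and Theorem \ref{th:life} gives the lifetime of the memory.

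Several ideas are borrowed. For independent sums, the competition between Gaussian fluctuations and one big jump goes back to Nagaev (1969) \cite{Na}, see also Brosset et al.\ (2020) \cite{BKLP}. Fan et al.\ (2012) \cite{FGL} use truncation for martingales with such tails. Our variational formula has the entropy form familiar in mean-field large deviations since Tanaka (1984) \cite{Ta}. The decomposition of a path into passages between equilibria is due to Freidlin and Wentzell \cite{FW}, and the use of couplings to obtain an exponential law follows Brassesco et al.\ (1998) \cite{BOV} and \cite{LM}. Our main additional tool is the Harnack inequality of Proposition \ref{pr:harnack}. It is uniform in time and needs no contraction.

{\bf Organisation of the paper.} Section 2 presents the model and the results. Sections 3 and 4 prove Theorem \ref{th:dev}, Sections 5 and 6 prove Theorem \ref{th:exit}, and Sections 7 and 8 prove Theorem \ref{th:life}.

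\section{Overview of the paper}
\subsection{Notation}
Vectors are ordered coordinatewise, $\one=(1,1)$ and $|(u,r)|=|u|+|r|$. We write $H(\cdot|\cdot)$ for relative entropy and $\mathcal W_1$ for the Wasserstein distance of order one. An event holds w.h.p.\ if its probability tends to one as $N\to\infty$. The index $N$ is usually omitted.

\subsection{Description of the model}
Fix $\alpha,\beta,\lambda>0$. Let $\Pi^1,\dots,\Pi^N$ be independent Poisson measures on $\R_+^2$ with intensity $ds\,dz$. As in \cite[Theorem 2.5]{GLPP}, the neurons start from the same potential, so they share a potential $U_t$ at all times. Neuron $i$ has calcium concentration $R_t(i)$ and spike counting process $Z^i_t$, where
\begin{equation}\label{eq:model}
\begin{gathered}
Z_t^i=\int_{(0,t]\times\R_+}1_{\{z\le\varphi(U_{s-})\}}\Pi^i(ds,dz),\qquad dR_t(i)=-\lambda R_t(i)dt+dZ_t^i,\\
dU_t=-\beta U_tdt+\frac\alpha N\sum_{i=1}^NR_{t-}(i)dZ^i_t .
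\end{gathered}
\end{equation}
The next hypothesis collects Assumptions 2.1 and 2.3 of \cite{GLPP}. It is in force throughout.

\begin{ass}\label{as:1}
The function $\varphi$ is Lipschitz with constant $L_\varphi$, vanishes at $0$ and is positive on $(0,\infty)$, and $K=\sup\varphi<\infty$. Moreover $U_0=u_0>0$. The $R_0(i)$ are i.i.d.\ and independent of the $\Pi^i$, and their law $\nu_0$ has mean $r_0$ and a finite second moment.
\end{ass}

For a configuration $\zeta=(u,r(1),\dots,r(N))$ put $\bar\zeta=(u,N^{-1}\sum_ir(i))$. We write $\zeta_t$ for the configuration at time $t$ and $X_t=\bar\zeta_t=(U_t,\bar R_t)$. Under $\P_\zeta$ the process starts from $\zeta$.

\subsection{Deviations from the large population limit}
The limit of $X_t$ is $x_t=(u_t,r_t)=\Phi_t(u_0,r_0)$, where $\Phi$ is the flow of
$$F(u,r)=\big(-\beta u+\alpha\varphi(u)r,\ -\lambda r+\varphi(u)\big).$$
Put $\kappa=\alpha/(\beta\lambda)$ and $p(v)=(v,\varphi(v)/\lambda)$. The equilibria are the points $p(v)$ with $\kappa\varphi^2(v)=v$. The memory regime is the following.

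\begin{ass}\label{as:2}
The function $\varphi$ is nondecreasing. The equation $\kappa\varphi^2(v)=v$ has finitely many solutions $0=v_0<\dots<v_n=u^*$, with $n\ge1$, and $\kappa\varphi^2(v)>v$ on $(v_{n-1},u^*)$. The point $x_0$ lies in the domain of attraction $\cB$ of $x^*=p(u^*)$.
\end{ass}

The bistable situation of \cite{GLPP} is the case $n=2$. Small deviations over long times require in addition

\begin{ass}\label{as:3}
The function $\varphi$ is $C^1$ near $u^*$, and $2\kappa\varphi(u^*)\varphi'(u^*)<1$.
\end{ass}

The matrix $A=DF(x^*)$ then has negative trace and positive determinant, so $e^{At}$ decays exponentially. Set
$$\psi_\gamma(\eps)=\min\big\{N\eps^2,\ \sqrt{N\eps}\,(\log N)^\gamma\big\}.$$

\begin{theo}\label{th:dev}
Suppose that $\nu_0$ has an exponential moment. Let $\gamma=1$ if $\nu_0$ has bounded support and $\gamma=1/2$ otherwise. Let $N\ge2$, $0<\eps\le1$ and $T\ge1$.

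1. We have $\P(\sup_{t\le T}|X_t-x_t|\ge\eps)\le C_Te^{-c_T\psi_\gamma(\eps)}$.

2. Under Assumptions \ref{as:2} and \ref{as:3}, with constants independent of $T$,
$$\P\Big(\sup_{t\le T}|X_t-x_t|\ge\eps\Big)\le C\,T\,e^{-c\psi_\gamma(\eps)}.$$

3. Both exponents are optimal. We always have $\P(\sup_{t\le1}|X_t-x_t|\ge\eps)\ge ce^{-C\psi_1(\eps)}$. If $\nu_0$ is an exponential law, this holds with $\psi_{1/2}$ in place of $\psi_1$.
\end{theo}

The first item of \cite[Theorem 2.5]{GLPP}, in the version dated September 13, 2019, bounds the probability of a deviation $\eps N^{-1/5}$ by $C_Te^{-c\eps^2\sqrt N}$. By item 3 this probability is at least $ce^{-CN^{2/5}\log N}$, so that bound fails. The gap is in Step 4 of the proof of \cite[Theorem 7.1]{GLPP}: the variable $H_T^0$ there is cubic in the spike counts and has no exponential moment. The third item of \cite[Theorem 2.5]{GLPP} remains true, and item 1 improves its speed from $\sqrt N$ to $\sqrt N\log N$.

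We now turn to the time
$$\tau(\eps)=\inf\{t\ge0:|U_t-u_t|\ge\eps\}.$$
Let $\pi_v$ be the law of $\sum_ke^{-\lambda T_k}$, where $(T_k)$ is a Poisson process of rate $\varphi(v)$ on $\R_+$. This is the stationary calcium law at potential $v$, and its mean is $\varphi(v)/\lambda$. Put $\pi=\pi_{u^*}$. Under Assumption \ref{as:3}, let $g(t)=(g_1(t),g_2(t))$ be the first row of $e^{At}$, and set
\begin{gather*}
\sigma^2=\varphi(u^*)\int_0^\infty\!\!\int\big(\alpha g_1(t)r+g_2(t)\big)^2\pi(dr)\,dt,\\
I_N(\eps)=\min_{0\le y\le\eps}\Big\{\frac{N(\eps-y)^2}{2\sigma^2}+\sqrt{\frac{Ny}{2\alpha}}\log(N\eps)\Big\}.
\end{gather*}

\begin{theo}\label{th:exit}
Grant Assumption \ref{as:2}.

1. For every fixed $\eps>0$,
$$\frac{\log\tau(\eps)}{\sqrt N\log N}\longrightarrow\sqrt{\frac{\eps}{2\alpha}}\quad\text{in probability.}$$

2. Grant also Assumption \ref{as:3}, and let $\nu_0$ have an exponential moment. If $\eps_N\to0$ and $\sqrt N\eps_N\to\infty$, then $\log\tau(\eps_N)/I_N(\eps_N)\to1$ in probability.
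\end{theo}

In $I_N$, the variable $y$ stands for the part of the deviation supplied by a burst. The minimiser jumps from $0$ to $2\eps/3$ at an accuracy of order $N^{-1/3}(\log N)^{2/3}$.

\subsection{The duration of short term memory}
Let $L$ be the time of the last spike, with $L=0$ if there is none. We now define its exponential growth rate.

Let $\Omega_T$ be the space of histories $\omega=(r;s_1,\dots,s_k)$ of one neuron, with initial calcium $r\ge0$ and $k\ge0$ spike times $0\le s_1\le\dots\le s_k\le T$. It carries the topology of a disjoint union over $k$. The contribution of such a neuron to the potential is
$$Y_t(\omega)=\alpha\sum_{j:s_j<t}e^{-\beta(t-s_j)}\Big(re^{-\lambda s_j}+\sum_{i<j}e^{-\lambda(s_j-s_i)}\Big),\qquad t\ge0 .$$
Fix $u>0$ and a law $\nu$ on $\R_+$ with finite mean. For a law $Q$ on $\Omega_T$ put $w^Q_t=ue^{-\beta t}+\int Y_t\,dQ$. For a function $w$, let $P^w$ be the product of $\nu$ and the law of the Poisson process on $\R_+$ with intensity $\varphi(w_t)dt$. Define
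\begin{equation}\label{eq:V}
V_T(u,\nu)=\inf_QH\big(Q\,|\,P^{w^Q}\big),\qquad V=\inf_{T>0}V_T(u^*,\pi).
\end{equation}
Here $Q$ ranges over the laws on $\Omega_T$ under which $r$ has law $\nu$ and $w^Q$ is finite. Note that $V_T$ is nonincreasing in $T$. The law $Q$ without spikes gives $V\le\beta^{-1}\int_0^{u^*}\varphi(v)v^{-1}dv<\infty$.

\begin{theo}\label{th:life}
Grant Assumption \ref{as:2}. Then $V>0$, and the following hold as $N\to\infty$.

1. $N^{-1}\log\E L\to V$.

2. $L/\E L$ converges in law to the exponential distribution with mean one.

3. For every $\eta>0$, $\ \sup_{t\ge0}\P(L>t,\ |X_t-x_t|\ge\eta)\to0$.
\end{theo}

No strong interaction, hyperbolicity or exponential moment is needed here. We do not obtain the subexponential prefactor of $\E L$.

\subsection{An example}
Let $\kappa_c=\inf_{v>0}v/\varphi^2(v)$. For $\kappa<\kappa_c$ there is no active equilibrium. The sigmoid rates of \cite{GLPP} are multiples of $(e^v-1)/(e^v+e^a)$. For them, $f(v)=\varphi(v)/\varphi'(v)-2v$ vanishes at $0$, and $f'(v)=(e^v+e^{a-v})/(1+e^a)-2$ is convex with $f'(0)=-1$. So $f$ has exactly one positive zero. Since $(\varphi^2/v)'$ has the sign of $-f$, Assumptions \ref{as:2} and \ref{as:3} hold for \emph{every} $\kappa>\kappa_c$ and $x_0\in\cB$.

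For an arbitrary nondecreasing $\varphi$, the conditions on the equilibria in Assumption \ref{as:2} hold for almost every $\kappa>\kappa_c$. Indeed, $\varphi^2(v)/v$ is locally Lipschitz and tends to $0$ at $0$ and at $\infty$. It therefore takes almost every value finitely often, and its local maximum values form a countable set.

\subsection{Constants}
The positive constants $C,c$ may change from line to line. They may depend on the model, on $u_0$ and $\nu_0$, and within a proof on parameters already fixed, but never on $N$. In the proofs, estimates are meant for all large $N$. Assumption \ref{as:2} is in force from Section 5 on. We use the likelihood, change of intensity and time change formulas for point processes, see \cite{Br}.

\section{A priori bounds}
With $\tilde Z^i_t=Z^i_t-\int_0^t\varphi(U_s)ds$ we have
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^tF(X_s)ds+M_t,\qquad M_t=\frac1N\sum_i\int_0^t(\alpha R_{s-}(i),1)\,d\tilde Z^i_s .
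\end{equation}
Let $J^i_t=\Pi^i((0,t]\times[0,K])$ and $\xi_t(i)=\int_0^te^{-\lambda(t-s)}dJ^i_s$. Then
\begin{equation}\label{eq:dom}
R_t(i)\le e^{-\lambda t}R_0(i)+\xi_t(i).
\end{equation}
To a time window $[a,a+T]$ we attach the i.i.d.\ variables $S_i=\xi_a(i)+J^i_{a+T}-J^i_a$. On the window, $R(i)\le R_0(i)+S_i$. Campbell's formula gives $\log\E e^{\theta S_i}\le\Theta(e^\theta-1)$ for $\theta\ge0$, with $\Theta=K/\lambda+KT$. Hence, uniformly in $a$,
\begin{equation}\label{eq:tail}
\P(S_i\ge s)\le e^{-s\log s+\Theta s},\qquad s\ge1 .
\end{equation}

Put $\Lambda(r)=r\log(1+r)$ and
$$q(\zeta)=\frac1N\sum_i\Lambda(r(i)),\qquad \cK_b=\{q\le b\},\qquad W(\zeta)=u+q(\zeta).$$
On $\cK_b$ the mean calcium is at most $b+2$. By convexity, $\Lambda(sr+r')\le2s\Lambda(r)+2\Lambda(r')$ for $0\le s\le1$. By \eqref{eq:tail}, $\sup_t\E e^{\Lambda(\xi_t(1))/2}<\infty$. So for every $D$ there is $b_D$ such that, for all $t$ and every initial condition,
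\begin{equation}\label{eq:q}
\P\big(q(\zeta_t)>2e^{-\lambda t}q(\zeta_0)+b_D\big)\le e^{-DN}.
\end{equation}
We have $r\Lambda'(r)\ge\Lambda(r)$, while $r$ and $\Lambda(r+1)-\Lambda(r)$ are $o(\Lambda(r))$ at infinity. The generator $\mathcal L$ therefore satisfies
\begin{equation}\label{eq:W}
\mathcal LW\le C-cW,\qquad\text{whence}\qquad \E_\zeta W(\zeta_t)\le e^{-ct}W(\zeta)+C .
\end{equation}
The probability of complete silence is
\begin{equation}\label{eq:silent}
\P_\zeta(L=0)=\exp\Big(-\frac N\beta\int_0^u\frac{\varphi(v)}vdv\Big)\ge e^{-NL_\varphi u/\beta}.
\end{equation}
Finally, if neuron $1$ spikes at least $k$ times in $(a,a+h]$, then
\begin{equation}\label{eq:burst}
U_{a+h}\ge e^{-\beta h}U_a+\frac\alpha Ne^{-(\beta+\lambda)h}\,k\Big(R_a(1)+\frac{k-1}2\Big).
\end{equation}
A box of area $\ell$ contains $k$ points of $\Pi^1$ with probability at least $e^{-\ell}(\ell/k)^k$. So for nondecreasing $\varphi$ and fixed $\eta,B>0$,
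\begin{equation}\label{eq:up}
\P_\zeta(U_1>B)\ge e^{-C\sqrt N\log N}\qquad\text{whenever }u\ge\eta .
\end{equation}

\section{Deviation inequalities and proof of Theorem \ref{th:dev}}
In this section $\nu_0$ has an exponential moment, so $\cR=\{\max_iR_0(i)\le\log^2N\}$ holds w.h.p. Put $\chi(y)=e^y-1-y$ and $O_a=\sup_{0\le s\le1}|M_{a+s}-M_a|$.

\begin{lem}\label{le:mart}
For all $a\ge0$ and $0<\eps\le1$,
$$\P(O_a\ge\eps)\le Ce^{-c\psi_{1/2}(\eps)},\qquad\P(O_a\ge\eps,\ \cR)\le Ce^{-c\psi_1(\eps)}.$$
\end{lem}

\begin{proof}
We may suppose $\eps\ge N^{-1/2}$ and $N$ large. Let $\hat S_i=1+R_0(i)+S_i$ for the window $[a,a+1]$, and fix $\delta>0$ with $\E e^{3\delta\hat S_i}\le C$. Up to a constant factor, each coordinate of $N(M_t-M_a)$ has the form $\Xi_t=\sum_i\int_a^tf_s(i)d\tilde Z^i_s$ with $0\le f_s(i)\le\hat S_i$. For $\gamma\in\{1/2,1\}$ and a small $c_0$, put
$$\theta=\min\Big\{c_0\eps,\frac{(\log N)^\gamma}{\sqrt{N\eps}}\Big\},\qquad m=\frac1{10}\sqrt{N\eps}\,(\log N)^{1-\gamma}.$$
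The processes $\exp(\pm\theta\Xi_t-\sum_i\int_a^t\varphi(U_s)\chi(\pm\theta f_s(i))ds)$ are supermartingales, and $\chi(-y)\le\chi(y)$ for $y\ge0$. Hence
$$\P\Big(\sup|\Xi|\ge N\eps,\ K\sum_i\chi(\theta\hat S_i)\le\theta N\eps/2\Big)\le2e^{-\theta N\eps/2}.$$
We have $e^{\theta m}\le N^{1/10}$, $m\ge N^{1/4}/10$ and $\theta\le\delta$. By convexity, $K\chi(\theta y)\le Ky\chi(\theta m)/m\le\delta y$ for $0\le y\le m$. Since $\chi(y)\le y^2e^y$,
$$\E\big[e^{K\chi(\theta\hat S_i)};\hat S_i\le m\big]\le1+K\theta^2\E\big[\hat S_i^2e^{2\delta\hat S_i}\big]\le1+C\theta^2 .$$
By independence, for $c_0$ small,
$$\P\Big(\max_i\hat S_i\le m,\ K\sum_i\chi(\theta\hat S_i)>\theta N\eps/2\Big)\le e^{CN\theta^2-\theta N\eps/2}\le e^{-\theta N\eps/4}.$$
Here $\theta N\eps\ge c_0\psi_\gamma(\eps)$. For $\gamma=1/2$ we conclude with $\P(\max_i\hat S_i>m)\le CNe^{-\delta m}$. For $\gamma=1$ we use $\P(\max_i\hat S_i>m,\cR)\le Ne^{-cm\log m}$, which follows from \eqref{eq:tail}.
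\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dev}]
Put $e_t=X_t-x_t$, and let $y$ be the maximum of $|e_0|$ and of the $O_a$ over integers $a\le T$. Lemma \ref{le:mart} and Bernstein's inequality for $\bar R_0$ give $\P(y\ge\eps)\le CTe^{-c\psi_\gamma(\eps)}$.

{\it Step 1.} Since $r_t$ is bounded, $|F(X_t)-F(x_t)|\le C|e_t|$. Gronwall's lemma gives $\sup_{t\le T}|e_t|\le C_Ty$. This proves item 1.

{\it Step 2.} Let $\rho_t=F(X_t)-F(x_t)-Ae_t$. Choose $t_0$ and $\eta>0$ such that $|\rho_t|\int_0^\infty\|e^{As}\|ds\le|e_t|/2$ whenever $t\ge t_0$ and $|e_t|\le\eta$. Up to time $t_0$ we have $|e_t|\le Cy$. Afterwards
$$e_t=e^{A(t-t_0)}e_{t_0}+\int_{t_0}^te^{A(t-s)}(\rho_sds+dM_s).$$
Integration by parts on unit intervals bounds the $dM$ integral by $Cy$, uniformly in $t\le T$. So $\sup|e|\le Cy+\frac12\sup|e|$, where the suprema run up to and including the minimum of $T$ and the first time at which $|e|>\eta$. Thus $2Cy<\eta$ implies $\sup_{t\le T}|e_t|\le2Cy$. This proves item 2. It also gives, whatever the support of $\nu_0$,
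\begin{equation}\label{eq:devR}
\P\Big(\sup_{t\le T}|e_t|\ge\eps,\ \cR\Big)\le CTe^{-c\psi_1(\eps)}.
\end{equation}

{\it Step 3.} Let $\mathcal E=\{\sup_{t\le1}|e_t|<\eps\}$. On $\mathcal E$ we have $u_0e^{-\beta}\le U_t\le C$, hence $\varphi(U_t)\ge c_1>0$, for $t\le1$.

The second coordinate of $NM_t$ is $\tilde{\mathcal N}(N\int_0^t\varphi(U_s)ds)$ for a compensated unit Poisson process $\tilde{\mathcal N}$, on an extension of the probability space. By \eqref{eq:X}, $\mathcal E$ forces $|\tilde{\mathcal N}(c_1N)|\le CN\eps$. Stirling's formula then gives $\P(\mathcal E^c)\ge ce^{-CN\eps^2}$. This settles the case $\eps\le N^{-1/2}$.

Let now $\eps\ge N^{-1/2}$ and $1\le k\le CN$. With probability at least $e^{-Ck\log N}$, the measure $\Pi^1$ has $k$ points in $(0,\eps]\times[0,c_1]$. On $\mathcal E$ they are all spikes. Since $u_\eps\le u_0e^{-\beta\eps}+C\eps$, inequality \eqref{eq:burst} excludes $\mathcal E$ as soon as $k(R_0(1)+k-1)\ge C_1N\eps$, for a large $C_1$. The choice $k=\lceil\sqrt{C_1N\eps}\,\rceil+1$ proves the first claim of item 3. For exponential $\nu_0$, take $k=\lceil\sqrt{N\eps/\log N}\,\rceil$ and require also $R_0(1)\ge C_1\sqrt{N\eps\log N}$.
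\end{proof}

\section{Monotonicity and comparison with the limit equation}
Since $\varphi$ is nondecreasing, induction over the points of the $\Pi^i$ below level $K$ shows that the system is monotone. Raising the initial configuration, or adding points to the $\Pi^i$, can only raise $\zeta_t$ and add spikes. The deterministic counterpart is the following.

\begin{lem}\label{le:comp}
Let $y,y'$ be c\`adl\`ag paths in $\R_+^2$ on $[0,T]$, one of which has second coordinate at most $b$. Suppose that
$$y_t-y'_t=\int_0^t\big(F(y_s)-F(y'_s)\big)ds+E_t-D_t,$$
where $|E_t|\le\eta$ and $D$ is nonnegative and nondecreasing. Then $y_t\le y'_t+C_{b,T}\,\eta\one$.
\end{lem}

\begin{proof}
Use variation of constants for the linear terms $-\beta u$ and $-\lambda r$. The contribution of $D$ is nonpositive, and that of $E$ is at most $2\eta$. Moreover $\varphi(u)-\varphi(u')\le L_\varphi(u-u')^+$, and $\varphi(u)r-\varphi(u')r'\le L_\varphi b(u-u')^++K(r-r')^+$ if $r\wedge r'\le b$. Apply Gronwall's lemma to the positive parts.
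\end{proof}

\begin{lem}\label{le:ode}
The flow $\Phi$ preserves order, and every orbit converges to some $p(v_j)$. The set $\cB$ is increasing and open in $\R_+^2$, and it contains $(\hat u,0)$ for all large $\hat u$.
\end{lem}

\begin{proof}
This is the standard argument for planar cooperative systems \cite{Sm}. Order preservation follows from Lemma \ref{le:comp}. By the same lemma, an orbit is monotone from any time at which $F\ge0$ or $F\le0$. If there is no such time, $F$ stays in one open quadrant along the orbit. So both coordinates are eventually monotone, and they are bounded.

Fix $v\in(v_{n-1},u^*)$. For $\delta>0$ small, $y=p(v)-(0,\delta)$ satisfies $F(y)\ge0$. Every orbit starting above $y$ thus converges to $x^*$. These starting points form a neighbourhood of $x^*$, so $\cB$ is open. It is increasing because $x^*$ is the largest equilibrium. The orbit of $(\hat u,0)$ has potential at least $u^*$ until time $\beta^{-1}\log(\hat u/u^*)$. If $\hat u$ is large, it is then above $y$.
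\end{proof}

On a window $[a,a+T]$ and for a truncation level $m$, put
$$G_t=\frac\alpha N\sum_i\int_a^t(R_{s-}(i)-m)^+dZ^i_s,$$
and let $G^c$ be its compensator. Define $E$ by
\begin{equation}\label{eq:dec}
X_t=X_a+\int_a^tF(X_s)ds+(G_t,0)+E_t .
\end{equation}

\begin{lem}\label{le:fluid}
Fix $b,T,\eta>0$ and take $a=0$. The following hold uniformly in $\zeta\in\cK_b$.

(i) For each fixed large $m$, $\P_\zeta(\sup_{t\le T}|E_t|>\eta)\le e^{-cN}$.

(ii) With probability at least $1-e^{-cN}$, $X_t\ge\Phi_t(\bar\zeta)-\eta\one$ for all $t\le T$.

(iii) W.h.p., $\sup_{t\le T}|X_t-\Phi_t(\bar\zeta)|\le\eta$.
\end{lem}

\begin{proof}
The martingale $E+(G^c,0)$ has jumps at most $(\alpha m+1)/N$, at total rate at most $KN$. By Bernstein's inequality, its supremum exceeds $\eta/2$ with exponentially small probability. Moreover
$$G^c_T\le\alpha KT\Big(\frac b{\log(1+m/2)}+\frac1N\sum_i(J^i_T-m/2)^+\Big).$$
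Cram\'er's bound gives (i). Since $G$ is nondecreasing, (ii) follows from Lemma \ref{le:comp}. The display also shows that $\E_\zeta G_T=\E_\zeta G_T^c\to0$ as $m\to\infty$, uniformly in $N$ and $\zeta$. For (iii), apply Lemma \ref{le:comp} with error $E+(G,0)$, then let $N\to\infty$ and $m\to\infty$.
\end{proof}

\begin{lem}\label{le:pers}
Fix $\eta>0$.

(i) For $y\in\cB$ and $b>0$ there are $T,c>0$ such that, if $\zeta\in\cK_b$ and $\bar\zeta\ge y$,
$$\P_\zeta\big(X_t\ge x^*-\eta\one\text{ for all }t\in[T,e^{cN}]\big)\ge1-e^{-cN}.$$

(ii) Let $t_N\to\infty$, and take initial laws with $\sup_N\sup_{t\ge t_N/2}\E W(\zeta_t)<\infty$. Then $X_{t_N}\le x^*+\eta\one$ w.h.p.
\end{lem}

\begin{proof}
(i) We may suppose $y'=x^*-\eta\one\in\cB$. Choose $T$ such that the orbits of $y$ and $y'$ are above $x^*-\frac\eta2\one$ from time $T$ on. Suppose that $X_{kT}$ is above $y$ or $y'$ and that $\zeta_{kT}\in\cK_{2b+b_1}$. By Lemma \ref{le:fluid}(ii), $X\ge y'$ on $[(k+1)T,(k+2)T]$ except with exponentially small probability. Conclude by \eqref{eq:q} and a union bound.

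(ii) Given $b$, choose $T$ with $\Phi_T(b,b+2)\le x^*+\frac\eta2\one$. Apply Lemma \ref{le:fluid}(iii) from time $t_N-T$ on the event $\{W(\zeta_{t_N-T})\le b\}$. The failure probability is at most $C/b+o(1)$, and $b$ is arbitrary.
\end{proof}

The initial condition of Assumption \ref{as:1} satisfies the hypothesis of (i) w.h.p., for suitable $y$ and $b$. By \eqref{eq:W} it also satisfies that of (ii).

\section{Bursts and proof of Theorem \ref{th:exit}}
For a window $[a,a+T]$ put $\Sigma=\sum_iS_i^21_{\{S_i>m/2\}}$. Since $\sum_{0\le j<k}(x+j)^+\le\frac12((x+k)^+)^2$ for real $x$,
\begin{equation}\label{eq:G}
G_{a+T}\le\frac\alpha{2N}\sum_i\big((R_0(i)+S_i-m)^+\big)^2 .
\end{equation}

\begin{lem}\label{le:big}
Let the $S_i$ be independent and satisfy \eqref{eq:tail}, and let $0<\delta<1/2$. There is $m_0=m_0(\delta,\Theta)$ such that, if $m,s\ge m_0$ and $Ne^{-m/2}\le s^2$,
$$\P(\Sigma\ge s^2)\le2Ne^{-(1-2\delta)s\log s}.$$
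\end{lem}

\begin{proof}
Let $\theta=(1-\delta)(\log s)/s$. As $(\log x)/x$ decreases for $x\ge e$, we have $\theta S_i^2\le(1-\delta)S_i\log S_i$ when $m/2<S_i\le s$. So, for $m_0$ large,
$$\E\big[e^{\theta S_i^21_{\{S_i>m/2\}}};S_i\le s\big]\le1+\theta\E\big[S_i^2e^{(1-\delta)S_i\log S_i};S_i>m/2\big]\le1+\theta\delta e^{-m/2}.$$
Thus $\P(\Sigma\ge s^2,\max_iS_i\le s)\le e^{-(1-\delta)\theta s^2}$. Bound $\P(\max_iS_i>s)$ by \eqref{eq:tail}.
\end{proof}

\subsection{Fixed accuracy}
\begin{proof}[Proof of item 1]
{\it Step 1: upper bound.} Let $\eps'>\eps$ and $k=\lceil\sqrt{2N\eps'/\alpha}\,\rceil$, and take $\eta,h>0$ small. By Lemma \ref{le:pers}, w.h.p.\ $U\ge u^*-\eta\ge u^*/2$ on an interval $[a_0,e^{cN}]$, on which we may also assume $u_t\le u^*+\eta$. Suppose that $\Pi^1$ has $k$ points in $(a,a+h]\times[0,\varphi(u^*/2)]$, with $[a,a+h]$ inside this interval. Then \eqref{eq:burst} gives $U_{a+h}-u_{a+h}\ge\eps$. For integer $a$ these events are independent, with probability at least $e^{-k\log k-Ck}$. Since $k\log k\sim\sqrt{\eps'/(2\alpha)}\sqrt N\log N$, the upper bound follows.

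{\it Step 2: a barrier.} Let $0<\eps''<\eps'<\eps$ and $\eta=(\eps-\eps')/4$. Put
$$d=\inf_{v\ge u^*+\eta}\beta\big(v-\kappa\varphi^2(v)\big)>0,\qquad\delta=\frac d{2\alpha K},\qquad\ell=\min\Big\{\frac d2,\frac{\lambda^2\delta}{L_\varphi}\Big\}.$$
Choose $B\ge\sup_tu_t+\eps$ with $\varphi(B)\ge K-\lambda\delta/2$, and let $T=B/\ell+1$. On $[a,a+T]$ define
$$w_t=\max\{u^*+\eta,\ B-\ell(t-a)\}+G_t,\qquad y_t=p(w_t)+(0,\delta).$$
Then $F(y_t)\le(-d/2,-\lambda\delta)\le(-\ell,-L_\varphi\ell/\lambda)$. Hence $y_t-\int_a^tF(y_s)ds-(G_t,0)$ is nondecreasing. Suppose that $\tau(\eps)>a$ and $\bar R_a\le K/\lambda+\delta/2$, so that $X_a\le y_a$. If $\sup|E|$ is small enough, \eqref{eq:dec} and Lemma \ref{le:comp} give
\begin{equation}\label{eq:bar}
U_t\le u^*+2\eta+G_{a+T},\qquad a+T-1\le t\le a+T .
\end{equation}

{\it Step 3: lower bound.} Fix $m$ and $a_0$ large. By \eqref{eq:dom}, Cram\'er's bound, \eqref{eq:q} and Lemma \ref{le:fluid}(i), the conditions on $\bar R_a$ and $E$ hold w.h.p.\ for all integers $a\in[a_0,e^{cN}]$. On that interval $|u_t-u^*|\le\eta$ and, w.h.p., $U_t\ge u^*-\eta$. By Lemma \ref{le:fluid}(iii), $\tau(\eps)>a_0+T$ w.h.p. So \eqref{eq:bar} shows that $\tau(\eps)\in[a+T-1,a+T]$ forces $G_{a+T}\ge\eps'$. By \eqref{eq:G} and Minkowski's inequality,
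$$\sqrt{2G_{a+T}/\alpha}\le\Big(\frac1N\sum_iR_0(i)^21_{\{R_0(i)>m/2\}}\Big)^{1/2}+\sqrt{\Sigma/N}.$$
The first term on the right does not depend on $a$, and it is small w.h.p.\ if $m$ is large. Hence the exit forces $\Sigma\ge2N\eps''/\alpha$. Apply Lemma \ref{le:big} with $s=\sqrt{2N\eps''/\alpha}$ and sum over $a$. The loss in that lemma is arbitrarily small for $m$ large, and $\eps''<\eps$ is arbitrary.
\end{proof}

\subsection{Vanishing accuracy}
\begin{proof}[Proof of item 2]
Write $\eps=\eps_N$ and $I=I_N(\eps)$. Then $I$ is of order $\psi_1(\eps)$, so $I\to\infty$ and $I\le\sqrt N\log N$. The off-diagonal entries of $A$ are nonnegative, so $e^{At}$ has nonnegative entries. Since $A(1,\varphi'(u^*)/\lambda)^\top\le0$, we also have $g_1\le1$.

Take $m=N^{1/10}$. On a window $[a,a+T]$ put
\begin{gather*}
f_s(i)=g(a+T-s)\cdot\big(\alpha(R_{s-}(i)\wedge m),1\big),\qquad\Upsilon=\frac1N\sum_i\int_a^{a+T}\varphi(U_s)f_s(i)^2ds,\\
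\Xi_t=\int_a^tg(a+T-s)\cdot dM_s,\qquad\Xi'_t=\frac1N\sum_i\int_a^tf_s(i)\,d\tilde Z^i_s .
\end{gather*}
Then $-G^c\le\Xi-\Xi'\le G$. On $\cR$ we have $G\le\alpha\Sigma/(2N)$ by \eqref{eq:G}, and $G^c\le C\Sigma/(Nm)$.

{\it Step 1: a good event.} By \eqref{eq:devR} there is $B$ such that w.h.p.\ $\cR$ holds and $|e_t|\le B\eps$ for all $t\le e^{2I}$. Fix a small $\delta$ with $1/\delta$ an integer. We claim that $T$, then $h$, then $a_0$ can be chosen, with $T/h$ an integer, so that w.h.p.\ the following also hold for all $a\in a_0+h\mathbb N$ with $a+T\le e^{2I}$:
\begin{itemize}
\item[(a)] $|U_t-u_t-\Xi_t|\le\delta\eps$ for $a+T-h\le t\le a+T$;
\item[(b)] $U\ge u^*/2$ on $[a,a+T]$, $\ G^c_{a+T}\le\delta\eps$, and $|\Upsilon-\sigma^2|\le\delta\sigma^2$.
\end{itemize}
With $\rho$ as in Section 4, we have
$$e^{A(a+T-t)}e_t=e^{AT}e_a+\int_a^te^{A(a+T-s)}(\rho_sds+dM_s).$$
This gives (a) for $T$ large, $h$ small and $a_0$ large. The bound on $U$ is clear. By Lemma \ref{le:big}, $\P(\Sigma\ge B'N\eps)\le e^{-3I}$ for a large $B'$, which gives the bound on $G^c$.

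For $\Upsilon$, given $\eta>0$ we may assume $|U_s-u^*|\le\eta$ for $a_0/2\le s\le e^{2I}$. Then $R(i)$ lies between the two calcium processes driven by $\Pi^i$ with deterministic rates: $0$ and $K$ before time $a_0/2$, and $\varphi(u^*-\eta)$ and $\varphi(u^*+\eta)$ afterwards. So $\Upsilon$ lies between two averages of $N$ i.i.d.\ variables bounded by $Cm^2$. Their means are within $\delta\sigma^2/2$ of $\sigma^2$ if $T,a_0,N$ are large and $\eta$ is small. Hoeffding's inequality bounds the failure probability by $4e^{-cN^{3/5}}$, which is $o(e^{-2I})$. This proves the claim.

{\it Step 2: lower bound.} By Theorem \ref{th:dev}, $\tau(\eps)>a_0+T$ w.h.p. On the good event, $\tau(\eps)\in[a+T-h,a+T]$ forces $\sup|\Xi'|+\alpha\Sigma/(2N)\ge(1-2\delta)\eps$. So there are $y,z\in\delta\eps\mathbb N$ with $y+z=(1-4\delta)\eps$ and
\begin{equation}\label{eq:yz}
\sup|\Xi'|\ge z':=z\wedge N^{-1/5},\qquad\Sigma\ge2Ny/\alpha,\qquad\Upsilon\le(1+\delta)\sigma^2 .
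\end{equation}
For each sign let $\theta=\pm z'/\sigma^2$, so that $\theta f\to0$ uniformly. Stop the martingale
\begin{equation}\label{eq:D}
\mathcal D_t=\exp\Big(\theta N\Xi'_t-\sum_i\int_a^t\varphi(U_s)\chi(\theta f_s(i))ds\Big)
\end{equation}
when $\pm\Xi'$ reaches $z'$. On \eqref{eq:yz}, for one of the signs its final value is at least $\exp((1-2\delta)Nz'^2/(2\sigma^2))$.

Use this final value as a density. The law of the past before time $a$ is unchanged, and each $J^i$ has intensity at most $2K$. By adding points, the $J^i$ on the window are dominated by independent Poisson processes of rate $2K$, independent of that past. So Lemma \ref{le:big} still bounds the tail of $\Sigma$ under the new measure. We use it when $y>0$, in which case $y\ge\delta\eps$. The probability of \eqref{eq:yz} is thus at most
$$2\exp\Big(-(1-3\delta)\Big[\frac{Nz'^2}{2\sigma^2}+\sqrt{\frac{Ny}{2\alpha}}\log(N\eps)\Big]\Big).$$
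The bracket is at least $(1-4\delta)^2I$. This follows by scaling if $z'=z$, and from $I=o(N^{3/5})$ otherwise. A union bound gives $\tau(\eps)\ge e^{(1-12\delta)I}$ w.h.p.

{\it Step 3: upper bound.} Let $y_*$ attain the minimum in $I$. Put
$$y=(1+4\delta)y_*,\qquad z=(1+4\delta)(\eps-y_*),\qquad k=\lceil\sqrt{2Ny/\alpha}\,\rceil+1 .$$
Call a window successful if $\Xi_{a+T}\ge(1+\delta)\eps$ or if (b) fails. We bound from below the probability of success given the past $\cF_a$.

First require at least $k$ points of $\Pi^1$ in $(a+T-h,a+T]\times[0,\varphi(u^*/2)]$. This has probability at least $c\exp(-(1+\delta)\sqrt{Ny/(2\alpha)}\log(N\eps))$. Condition on such a $\Pi^1$. Let $\Xi''$ and $\Upsilon''$ be the running versions of $\Xi'$ and $\Upsilon$ without neuron $1$. We may assume $e^{-\lambda h}g_1\ge1-\delta$ on $[0,h]$. Then (b) implies
$$\Xi_{a+T}\ge(1-\delta)y+\Xi''_{a+T}-\delta\eps-Cm/N .$$

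Now tilt the neurons $i\ge2$ as in \eqref{eq:D}, with $\theta=z/\sigma^2$. Stop at time $a+T$, or earlier if $\Upsilon''$ reaches $(1+2\delta)\sigma^2$. Since $Nz^2\le CI$, again $\theta f\to0$. Under the tilted law, $\Xi''$ has drift $(1+o(1))\theta\Upsilon''$ and a martingale part of variance at most $C/N$. So with tilted probability at least $1/2$, at the stopping time, $|\Xi''-\theta\Upsilon''|\le o(z)+CN^{-1/2}$. On this event
$$\log\mathcal D\le(1+3\delta)\frac{Nz^2}{2\sigma^2}+C\sqrt I .$$
If (b) holds as well, there is no early stopping and $\Xi''_{a+T}\ge(1-\delta)z-o(\eps)$. Hence the window is successful in any case.

We have shown that success has conditional probability at least $e^{-(1+20\delta)I}$. So w.h.p.\ one of the first $e^{(1+21\delta)I}$ disjoint windows is successful. On the good event, (a) then gives $U-u\ge\eps$ at the end of that window. Let $\delta\to0$.
\end{proof}

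\section{The cost of extinction}
\subsection{A coupling approach}
Identify a configuration, up to permutation, with the pair $(u,\nu)$, where $\nu$ is the empirical law of its calcium concentrations. Put
$$d\big((u,\nu),(u',\nu')\big)=|u-u'|+\mathcal W_1(\nu,\nu').$$
We use the Harris--FKG inequality \cite[Theorem 20.4]{LP}: two bounded nonincreasing functionals of a Poisson measure have nonnegative covariance.

\begin{prop}\label{pr:harnack}
(i) Run two systems from $\zeta\le\zeta'$ with the same Poisson measures. Let $\rho$ be the first time at which only the upper one spikes, and let $\Delta=|\bar\zeta'-\bar\zeta|$. Then
$$\P(\rho=\infty)\ge e^{-CN\Delta},\qquad\P(t<\rho<\infty)\le CN\Delta e^{-ct}.$$

(ii) There is a constant $C$ such that, for all $N$, $T$, $\zeta$ and $\zeta'$,
$$\P_{\zeta'}(L\le T)\ge e^{-CNd(\zeta,\zeta')}\,\P_\zeta(L\le T).$$
\end{prop}

\begin{proof}
Let $Z$ denote the spike trains of the lower system. Before time $\rho$ the potentials differ by
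$$D_t=(u'-u)e^{-\beta t}+\frac\alpha N\sum_i(r'(i)-r(i))\int_0^te^{-\beta(t-s)-\lambda s}dZ^i_s .$$
This formula defines, for all $t$, a nondecreasing functional of the Poisson measures, and $\E D_t\le C\Delta e^{-ct}$. Common spikes and extra spikes form a point process with intensities $\varphi(U_{t-})$ and $\varphi(U'_{t-})-\varphi(U_{t-})$ per neuron. Its likelihood formula gives
$$\P(\rho>t\,|\,Z)=\exp\Big(-N\int_0^t\big[\varphi(U_s+D_s)-\varphi(U_s)\big]ds\Big).$$
The integrand lies in $[0,L_\varphi D_s]$. This gives the second bound in (i), and Jensen's inequality gives the first.

For (ii), suppose first that $\zeta\le\zeta'$. Then
$$\P_{\zeta'}(L\le T)\ge\E_\zeta\Big[1_{\{L\le T\}}\exp\Big(-NL_\varphi\int_0^\infty D_sds\Big)\Big].$$
Both factors are nonincreasing in the Poisson measures. The Harris--FKG and Jensen inequalities bound the right side below by $e^{-CN\Delta}\P_\zeta(L\le T)$. In general, sort both calcium vectors, apply this bound to $\zeta$ and $\zeta\vee\zeta'$, and use monotonicity.
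\end{proof}

\subsection{Extinction in bounded time}
We use Sanov's theorem together with the upper bound in Varadhan's lemma \cite[Theorem 6.2.10 and Lemma 4.3.6]{DZ}, in the following form. Let $\mu_N$ be the empirical law of an i.i.d.\ sample from $P$ on a Polish space, and let $\Gamma$ be upper semicontinuous and bounded above. Then
$$\limsup_NN^{-1}\log\E e^{N\Gamma(\mu_N)}\le\sup_Q\big[\Gamma(Q)-H(Q|P)\big].$$
By truncation from below, the value $-\infty$ is allowed.

\begin{prop}\label{pr:ldp}
Let $u>0$, let $\nu$ have finite mean, and suppose $d(\zeta^N,(u,\nu))\to0$. Then $N^{-1}\log\P_{\zeta^N}(L\le T)\to-V_T(u,\nu)$ for every $T>0$.
\end{prop}

\begin{proof}
Let $P$ be the product of $\nu$ and the Poisson process of rate $K$ on $[0,T]$. With $\varphi(\infty)=K$, put
$$\ell(\omega,w)=KT+\sum_j\log\frac{\varphi(w_{s_j})}K-\int_0^\infty\varphi(w_t)dt,\qquad\Gamma(Q)=\int\ell(\omega,w^Q)\,Q(d\omega)\le KT .$$
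The functions $w$ below are such that $e^{\beta t}w_t$ is nondecreasing, at least $u$, and constant for $t>T$. If such a $w$ is finite, the restriction of $P^w$ to $\Omega_T$ has density $e^{\ell(\cdot,w)}$ with respect to $P$. Hence
\begin{equation}\label{eq:ent}
H(Q|P^w)=H(Q|P)-\int\ell(\cdot,w)\,dQ .
\end{equation}
Here finiteness of either entropy makes the number of spikes, and so $\ell(\cdot,w)$, integrable under $Q$.

Let $\zeta'$ have potential $u$ and i.i.d.\ calcium concentrations of law $\nu$. Then $\E\,d(\zeta',\zeta^N)\to0$. Start the network from $\zeta'$, and let $\mu_N$ be the empirical law of the $N$ histories. On $\{L\le T\}$ we have $U_{t-}=w_t^{\mu_N}$. So the law of the histories, restricted to this event, has density $e^{N\Gamma(\mu_N)}$ with respect to $P^{\otimes N}$.

{\it Step 1: lower bound.} Let $Q$ be admissible in \eqref{eq:V}, with finite entropy. Jensen's inequality, applied conditionally on $\zeta'$, gives
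$$\frac1N\E\log\P_{\zeta'}(L\le T)\ge\int\ell(\omega_1,w^{\mu_N})\,dQ^{\otimes N}-H(Q|P).$$
Given $\omega_1$, the law of large numbers gives $w_s^{\mu_N}\to w_s^Q$ at each of its spike times, and the logarithms in $\ell$ are uniformly bounded. Also $\int|w_t^{\mu_N}-w_t^Q|\,dQ^{\otimes N}$ tends to $0$ and is at most $Ce^{-\beta t}$. By dominated convergence and \eqref{eq:ent}, the right side tends to $-H(Q|P^{w^Q})$. Proposition \ref{pr:harnack}(ii) lets us replace $\zeta'$ by $\zeta^N$.

{\it Step 2: upper bound.} Let $\bar\Gamma$ be the upper semicontinuous envelope of $\Gamma$. Let $\mathcal C_\delta$ be the closed set of laws whose $r$-marginal is within Prokhorov distance $\delta$ of $\nu$. By Proposition \ref{pr:harnack}(ii),
$$\P_{\zeta^N}(L\le T)\le e^{o(N)}\int1_{\mathcal C_\delta}(\mu_N)\,e^{N\bar\Gamma(\mu_N)}dP^{\otimes N}.$$
The exponential rate is therefore at most $\sup_{\mathcal C_\delta}[\bar\Gamma-H(\cdot|P)]$. The function in brackets has compact superlevel sets, so we may let $\delta\to0$.

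Fix $Q\in\mathcal C_0$ with $\bar\Gamma(Q)$ and $H(Q|P)$ finite. Take $Q_k\to Q$ with $\Gamma(Q_k)\to\bar\Gamma(Q)$. By Helly's theorem we may assume that $w^{Q_k}\to w$ pointwise. Fatou's lemma gives $\int\varphi(w_t)dt\le\liminf\int\varphi(w_t^{Q_k})dt<\infty$, so $w$ is finite. Since $Y_t$ is lower semicontinuous, $w\ge w^Q$. As $Q\ll P$, almost no history has a spike at a discontinuity of $w$. Skorokhod's representation and Fatou's lemma, applied to the nonpositive logarithms, now give $\bar\Gamma(Q)\le\int\ell(\cdot,w)dQ$. By \eqref{eq:ent}, it remains to prove that $H(Q|P^w)\ge V_T(u,\nu)$.

{\it Step 3: removing the defect $w-w^Q$.} For measurable $0\le v\le w$, let $Q_v$ be obtained from $Q$ by keeping each spike, at time $s$, independently with probability $\varphi(v_s)/\varphi(w_s)$. The map $v\mapsto w^{Q_v}$ is nondecreasing and bounded by $w^Q\le w$. By dominated convergence it is continuous along pointwise convergent sequences. Its iterates starting from $w$ thus decrease to a fixed point $v=w^{Q_v}$. The same thinning maps $P^w$ to $P^v$, and it cannot increase relative entropy. Hence $H(Q|P^w)\ge H(Q_v|P^v)\ge V_T(u,\nu)$.
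\end{proof}

\section{Metastability and proof of Theorem \ref{th:life}}
By \eqref{eq:W} there is $w_0$ such that $\mathcal LW\le-1$ outside $\cM=\{W\le w_0\}$. The mean hitting time of $\cM$ from $\zeta$ is then at most $W(\zeta)$. Since $L$ is not a stopping time, we first justify the use of repeated trials.

\begin{lem}\label{le:trial}
Let $\tau$ be the hitting time of a closed, possibly empty, set. Suppose that $\P_\zeta(\tau\wedge L\le T)\ge\theta>0$ for all $\zeta\in\cM$, where $T$ and $\theta$ may depend on $N$. Then $\E_\zeta(\tau\wedge L)\le W(\zeta)+(T+CN)/\theta$ for all $\zeta$.
\end{lem}

\begin{proof}
Start a trial on reaching $\cM$, and run it for time $T$. Stop if $\tau$ has occurred or if there is no later spike. Otherwise wait for the next spike, then for the next visit to $\cM$, and start a new trial. The starting times are stopping times, and the mean number of trials is at most $1/\theta$.

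Let $\zeta'$, with potential $u'$, be the configuration after the time $T$ of a trial. The wait for the next spike, counted as zero if there is none, has mean at most $\int_0^\infty tNL_\varphi u'e^{-\beta t}dt\le CNW(\zeta')$. Just after that spike, $W\le C(1+W(\zeta'))$. By \eqref{eq:W}, each trial thus contributes at most $T+CN$ in conditional mean.
\end{proof}

\subsection{The exponential rate}
\begin{proof}[Proof of $V>0$ and of item 1]
{\it Step 1: neighbourhoods of the equilibria.} Put $V^{(0)}=0$ and $V^{(j)}=\inf_TV_T(v_j,\pi_{v_j})$ for $j\ge1$. By monotonicity and Proposition \ref{pr:ldp}, $V^{(j)}\le V^{(n)}=V$. Let $\cA_j(\delta)$ be the set of configurations within distance $\delta$ of $(v_j,\pi_{v_j})$. Let $\cA_j^+(\delta)$ be the set of configurations lying above some element of $\cA_j(\delta)$.

Fix a small $\eps>0$. By Propositions \ref{pr:harnack} and \ref{pr:ldp}, and by \eqref{eq:silent} for $j=0$, there are $0<\delta<v_1/2$ and $T_0$ such that, for \emph{every} fixed $T'\ge T_0$ and all large $N$,
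\begin{equation}\label{eq:two}
\begin{aligned}
\P_\zeta(L\le T')&\ge e^{-(V^{(j)}+\eps)N}&&\text{on }\cA_j(4\delta),\\
\P_\zeta(L\le T')&\le e^{-(V^{(j)}-\eps)N}&&\text{on }\cA^+_j(\delta).
\end{aligned}
\end{equation}

Suppose that $U\ge v:=(v_j-\eta)^+$ on $[t-S,t]$. Then the $R_t(i)$ dominate the i.i.d.\ variables $\int_{(t-S,t]\times[0,\varphi(v)]}e^{-\lambda(t-s)}\Pi^i(ds,dz)$. Fix $\eta\le\delta/4$ small and $S\ge1$ large, so that the law of these variables is within $\mathcal W_1$-distance $\delta/4$ of $\pi_{v_j}$. Their empirical law is within $\delta/2$ of their law except with probability $e^{-cN}$, by Sanov's theorem and Cram\'er's bound for the tails. Outside this exceptional event, $\zeta_t\in\cA_j^+(\delta)$. If moreover $X_t\le p(v_j)+\delta\one$, then $\zeta_t\in\cA_j(4\delta)$, because $d(\zeta,\zeta')=|\bar\zeta-\bar\zeta'|$ for ordered configurations.

{\it Step 2: labels.} By \eqref{eq:q}, choose $b\ge w_0$ such that w.h.p.\ $\zeta_t\in\cK_b$ for all integers $t\le e^{VN}$. Take $\hat u>\max(w_0,u_0)$ with $(\hat u,0)\in\cB$. By Lemma \ref{le:ode} and compactness of $[0,\hat u]\times[0,b+2]$, there is $T$ with the following property. To each $\zeta\in\cK_b$ with $u\le\hat u$ we can measurably assign a label $j=j(\zeta)$ and an integer $t(\zeta)\in[S,T]$ such that
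$$|\Phi_s(\bar\zeta)-p(v_j)|\le\eta/2\qquad\text{for }t(\zeta)-S\le s\le t(\zeta).$$
We give the label $n$ whenever $\bar\zeta$ is close to $x_0$. If $u>\hat u$ we also give the label $n$, with a time $t(\zeta)\le T$ that is suitable for the point $(\hat u,0)$ and this label. Step 1 and Lemma \ref{le:fluid} yield, for $\zeta\in\cK_b$ with label $j$,
\begin{align}
\P_\zeta\big(\zeta_{t(\zeta)}\in\cA_j^+(\delta)\big)&\ge1-e^{-cN},\label{eq:reg}\\
\P_\zeta(L\le T+T_0)&\ge e^{-(V^{(j)}+2\eps)N}\qquad\text{if }u\le\hat u.\label{eq:die}
\end{align}

{\it Step 3: upper bound.} Inequality \eqref{eq:die} holds on $\cM$, so Lemma \ref{le:trial} gives $\E L\le e^{(V+3\eps)N}$. On the other hand, Lemma \ref{le:pers}(i) and \eqref{eq:silent} give $L\ge e^{cN}$ w.h.p., with $c$ independent of $\eps$. Hence $V>0$.

{\it Step 4: lower bound.} Let $t_0=0$ and $t_{k+1}=t_k+t(\zeta_{t_k})$, stopping the construction if $\zeta_{t_k}\notin\cK_b$. Stage $k$ has label $j=j(\zeta_{t_k})$. Call it regular if $\zeta_{t_{k+1}}\in\cA_j^+(\delta)$. Put $H_1=e^{(V-5n\eps)N}$ and $H_2=\lfloor e^{\eps N}\rfloor$. W.h.p.\ the first $2H_1$ stages are defined and satisfy the following, for a fixed large $l$:
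\begin{itemize}
\item[(a)] stage $0$ is regular and has label $n$;
\item[(b)] any $l$ consecutive stages include a regular one;
\item[(c)] any $H_2$ consecutive stages include a regular one with label $0$ or $n$.
\end{itemize}
Claims (a) and (b) follow from \eqref{eq:reg}, with $cl>V$. For (c), a stage with nonzero label starts with $u\ge c$, since the potential along $\Phi$ grows at most exponentially. By \eqref{eq:up} with $B=\hat ue^{\beta T}$, it ends with potential above $\hat u$ with probability $e^{-o(N)}$. So from any stage, with probability $e^{-o(N)}$, either the construction stops or a regular stage with label $0$ or $n$ occurs within two stages. This gives (c).

Suppose that one of these stages is regular with label $0$, and consider the first such stage. Start from the last regular stage with label $n$ before it. Move to the next regular stage. If its label is not $0$, move on to the last regular stage with that label before the end, and repeat. This produces distinct labels $n=j_0,j_1,\dots,j_m=0$, with $m\le n$, and indices
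$$k_0<k_0'\le k_1<k_1'\le\dots\le k_{m-1}<k_{m-1}'\le k_0+H_2,\qquad k_i'\le k_i+l .$$
Stage $k_i$ is regular with label $j_i$, and stage $k_i'$ has label $j_{i+1}\ne n$.

Fix such labels and indices. At time $t_{k_i+1}$ the configuration lies in $\cA^+_{j_i}(\delta)$. Compare the upper bound in \eqref{eq:two}, for $T'=(l+1)T+T_0$, with \eqref{eq:die} at time $t_{k_i'}$. By the strong Markov property, the conditional probability that stage $k_i'$ has label $j_{i+1}$ is at most
$$\exp\big(-(V^{(j_i)}-V^{(j_{i+1})}-3\eps)N\big).$$
The product of these bounds is at most $e^{-(V-3n\eps)N}$. There are at most $CH_1H_2^n$ choices of labels and indices. So w.h.p.\ none of the first $2H_1$ stages is regular with label $0$. By (b), $U\ge v_1/2$ at some time after $H_1$. By \eqref{eq:silent}, $L\ge H_1$ w.h.p. Let $\eps\to0$.
\end{proof}

\subsection{The exponential law}
\begin{proof}[Proof of items 2 and 3]
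Fix $\eta_0>0$ with $y_0=x^*-\eta_0\one\in\cB$. Put
$$\cG=\{\zeta:\ y_0\le\bar\zeta\le x^*+\one,\ q(\zeta)\le b_1+1\},\qquad m_N=\sup_{\zeta\in\cG}\E_\zeta L,$$
and $\tau_t=\inf\{s\ge t:\zeta_s\in\cG\}$. As in Step 3 above, $e^{cN}\le m_N<\infty$. By Lemma \ref{le:pers}, \eqref{eq:q} and \eqref{eq:W}, for fixed $y\in\cB$ and $b$,
\begin{equation}\label{eq:relax}
\P_\zeta(\zeta_{N^2}\in\cG)\to1\quad\text{uniformly over }\zeta\in\cK_b\text{ with }\bar\zeta\ge y,\ W(\zeta)\le e^N .
\end{equation}

{\it Step 1: recurrence.} Let $\eps>0$ and $\zeta\in\cM$. If $u\le\eps\beta/(2L_\varphi)$, then $\P_\zeta(L=0)\ge e^{-\eps N/2}$. Otherwise \eqref{eq:up}, \eqref{eq:q} and \eqref{eq:W} show that, with probability $e^{-o(N)}$, the configuration $\zeta_1$ satisfies the conditions in \eqref{eq:relax} with $y=(\hat u,0)$. Apply Lemma \ref{le:trial} with $T=N^2+1$. For any initial laws with $\E W(\zeta_0)\le C$ and every $\eps>0$, we obtain
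\begin{equation}\label{eq:rec}
\sup_{t\ge0}\E(L\wedge\tau_t-t)^+\le e^{\eps N}.
\end{equation}
Since $(L-t)^+=(L\wedge\tau_t-t)^++(L-\tau_t)^+$, it follows that, uniformly in $t$,
\begin{equation}\label{eq:ren}
\E(L-t)^+=\E\big[1_{\{\tau_t<\infty\}}\E_{\zeta_{\tau_t}}L\big]+o(m_N).
\end{equation}
By \eqref{eq:silent}, $\P(\tau_t<\infty)\le\P(L>t)+o(1)$. So $\E L\le(1+o(1))m_N$, and Markov's inequality gives, for each $B>0$,
\begin{equation}\label{eq:ui}
\E(L-Bm_N)^+\le(1/B+o(1))\,m_N .
\end{equation}

{\it Step 2: loss of the initial condition.} Let $\zeta,\zeta''\in\cG$ and $\zeta'=\zeta\vee\zeta''$. Couple the systems started from $\zeta$ and $\zeta'$. For a small $\eps>0$, consider the first $\lfloor e^{\eps N}\rfloor$ time blocks of length $2N^2$. W.h.p., at the start of every block, the lower system lies in a fixed $\cK_b$ with $X\ge y_0$, and the upper one has $W\le e^N$.

Given such a start, Lemma \ref{le:pers} shows that $x^*-\eta\one\le X\le X'\le x^*+\eta\one$ at the middle of the block with probability at least $1/2$. For $\eta$ small, Proposition \ref{pr:harnack}(i) then shows that the spikes agree during the second half with probability at least $e^{-\eps N/2}$. So w.h.p.\ this happens in some block. By the same proposition and \eqref{eq:W}, the probability that it happens and the spikes disagree later is at most $CNe^{\eps N-cN^2}$. Hence w.h.p.\ the two systems have the same spikes after time $e^{2\eps N}$.

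All these estimates are uniform in $\zeta$ and $\zeta''$. With \eqref{eq:ui} they give
$$\E_{\zeta''}L-\E_\zeta L\le\E_{\zeta'}L-\E_\zeta L\le e^{2\eps N}+o(1)Bm_N+(1/B+o(1))m_N .$$
Since $B$ is arbitrary, $\E_\zeta L=(1+o(1))m_N$ uniformly on $\cG$.

{\it Step 3: item 2.} Return to the initial condition of Assumption \ref{as:1}. Now \eqref{eq:ren} reads
$$\E(L/m_N-s)^+=\P(\tau_{sm_N}<\infty)+o(1).$$
For $s=0$, \eqref{eq:relax} gives $\E L\sim m_N$. By \eqref{eq:rec} and \eqref{eq:silent}, for every $\delta>0$,
$$\P(L>(s+\delta)m_N)-o(1)\le\P(\tau_{sm_N}<\infty)\le\P(L>sm_N)+o(1).$$
Let $f$ be a pointwise subsequential limit of the monotone functions $s\mapsto\P(L>sm_N)$. The last two displays give $f(s)=1-\int_0^sf$ at its continuity points. Hence $f(s)=e^{-s}$.

{\it Step 4: item 3.} It suffices to consider sequences $t_N$ that are bounded or tend to infinity. Lemma \ref{le:fluid}(iii) covers the bounded ones. If $t_N\to\infty$, then $x_{t_N}\to x^*$, and $X_{t_N}\le x^*+\eta\one$ w.h.p.\ by Lemma \ref{le:pers}(ii).

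Let $c$ be a constant of Lemma \ref{le:pers}(i) valid both for our initial condition and on $\cG$. If $t_N\le e^{cN}$, that lemma gives $X_{t_N}\ge x^*-\eta\one$ w.h.p. Otherwise let $t=t_N-e^{cN}$. By \eqref{eq:rec}, $\P(L>t_N,\ \tau_t>t+e^{cN/2})\to0$. On $\{\tau_t\le t+e^{cN/2}\}$, the same lemma applied from time $\tau_t$ gives $X_{t_N}\ge x^*-\eta\one$ except with vanishing probability. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
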